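# Strong Adequacy for Variational Quantum Programming by Discounting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jia, Kornell, Lindenhovius, Mislove and Zamdzhiev introduced the hybrid classical-quantum language VQPL and proved that its denotational semantics is strongly adequate. Their proof constructs logical relations by solving recursive equations in categories of relations. We prove the same theorem, at all types, with no logical relation and no auxiliary language. We multiply the denotation of every eliminator by a scalar $t$. For $t<1$, adequacy follows from soundness because $t^n\to0$, and Scott continuity carries the result to $t=1$. We also give direct proofs that the barycentre maps of the model exist and that its quantum category is enriched over continuous domains.

## 1 Introduction

A variational quantum algorithm is a feedback loop. A classical program chooses a quantum computation, receives the random outcomes of its measurements, and uses them to choose the next one. The language VQPL of Jia et al. [1] expresses such loops. It joins a higher-order classical language with unrestricted recursive types to a linear first-order quantum language, and each may call the other. Its model combines valuations on dcpo's with von Neumann algebras.

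The main theorem of [1] is *strong adequacy*: a program denotes the sum of the denotations of its possible results, weighted by their probabilities. One inequality follows from soundness. The hard one says that the model does not invent results that the program never produces. In [1, Appendix D] it is proved with logical relations. Recursive types of mixed variance prevent these from being defined by induction on types, so they are obtained as initial algebras in categories of relations. They must then be shown to be closed under every term former.

Our purpose is to show that the hard inequality also follows from a soundness argument.

### 1.1 Our Contributions

We insert a parameter $t\in[0,1]$ into the interpretation, so that $⟦s⟧^1$ is the denotation that [1] gives to the program $s$. We then prove two facts (§6):

1. $⟦s⟧^t$ is Scott-continuous in $t$.
2. If $s$ has not terminated, then $⟦s⟧^t=t\sum_{s\xrightarrow{p}s'}p\,⟦s'⟧^t$.

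Their proofs are the two inductions needed in any case to show that the semantics is well defined and sound. By the second fact, the part of $⟦s⟧^t$ not accounted for after $n$ reduction steps has weight at most $t^n$. This gives the hard inequality for $t<1$, and the first fact extends it to $t=1$.

We recall the language in §2 and the model in §§3–5. From the literature we take the valuations monad, Choi's theorem and the interpretation of types, which the statement of the theorem presupposes. We use no soundness, adequacy or enrichment theorem of [1] or [2]. Domain enrichment, the other principal result of [1], turns out not to be needed, and Appendix A proves it in a paragraph. Earlier work is discussed in §7.

## 2 The Language VQPL

### 2.1 Types and Terms

Quantum syntax is set in bold. The types are

$$
\begin{aligned}
\mathbf A,\mathbf B&::=\mathbf X\mid\mathbf I\mid\mathbf{qbit}\mid\mathbf A\oplus\mathbf B\mid\mathbf A\otimes\mathbf B\mid\mu\mathbf X.\mathbf A\\
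P,R&::=X\mid1\mid P+R\mid P\times R\mid P\to R\mid Q(\mathbf A,\mathbf B)\mid\mu X.P,
\end{aligned}
$$

with $\mathbf A,\mathbf B$ closed in $Q(\mathbf A,\mathbf B)$. The terms and values are

$$
\begin{aligned}
m,n::={}&x\mid()\mid(m,n)\mid\pi_im\mid\mathrm{in}_i\,m\mid\mathrm{case}\ m\ \mathrm{of}\ (x.n_1\mid x.n_2)\mid\lambda x.m\mid mn\\
&\mid\mathrm{fold}\ m\mid\mathrm{unfold}\ m\mid\lambda(\mathbf x_1,\dots,\mathbf x_n).\mathbf q\mid c\mid\mathrm{run}\ \mathcal C\\
\mathbf q,\mathbf r::={}&\mathbf x\mid*\mid\mathbf q;\mathbf r\mid\mathbf q\otimes\mathbf r\mid\mathbf{let}\ \mathbf x\otimes\mathbf y=\mathbf q\ \mathbf{in}\ \mathbf r\mid\mathbf{in}_i\,\mathbf q\mid\mathbf{case}\ \mathbf q\ \mathbf{of}\ (\mathbf x.\mathbf r_1\mid\mathbf x.\mathbf r_2)\\
&\mid\mathbf{fold}\ \mathbf q\mid\mathbf{unfold}\ \mathbf q\mid m\mathbf q\mid\mathbf{init}\ m\mid\mathbf{let}\ x=\mathrm{lift}\ \mathbf q\ \mathbf{in}\ \mathbf r\\
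v::={}&x\mid()\mid(v_1,v_2)\mid\mathrm{in}_i\,v\mid\mathrm{fold}\ v\mid\lambda x.m\mid\lambda(\mathbf x_1,\dots,\mathbf x_n).\mathbf q\mid c\\
\mathbf v::={}&\mathbf x\mid*\mid\mathbf v_1\otimes\mathbf v_2\mid\mathbf{in}_i\,\mathbf v\mid\mathbf{fold}\ \mathbf v.
\end{aligned}
$$

An *eliminator* is a term former that does not occur in the grammar of values.

Let $\mathbf{bit}=\mathbf I\oplus\mathbf I$, with values $\underline0=\mathbf{in}_1*$ and $\underline1=\mathbf{in}_2*$. The constants $c$ are $\mathrm{new}:Q(\mathbf{bit},\mathbf{qbit})$, $\mathrm{meas}:Q(\mathbf{qbit},\mathbf{bit})$, and $U:Q(\mathbf{qbit}^{\otimes n},\mathbf{qbit}^{\otimes n})$ for each $n$-qubit unitary $U$.

A quantum type $\mathbf O$ is *observable* if it does not contain $\mathbf{qbit}$. Replacing $\mathbf I,\oplus,\otimes$ by $1,+,\times$ gives a classical type $|\mathbf O|$. Replacing each constructor by its classical counterpart gives a bijection $\mathbf v\mapsto|\mathbf v|$ between the closed values of these two types.

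The judgements are $\Phi\vdash m:P$ and $\Phi;\mathbf\Gamma\vdash\mathbf q:\mathbf A$, and all types in them are closed. The classical context $\Phi$ is unrestricted. The quantum context $\mathbf\Gamma$ is linear: it is split between subterms, except that the two branches of a $\mathbf{case}$ receive the same part. Units, sums, products, functions and recursive types have their usual rules, and $\mathbf q;\mathbf r$ eliminates $\mathbf q:\mathbf I$. The remaining rules are

$$
\frac{\Phi;\mathbf x_1:\mathbf A_1,\dots,\mathbf x_n:\mathbf A_n\vdash\mathbf q:\mathbf B}{\Phi\vdash\lambda(\mathbf x_1,\dots,\mathbf x_n).\mathbf q:Q(\mathbf A_1\otimes\dots\otimes\mathbf A_n,\mathbf B)}\qquad
\frac{\Phi\vdash m:Q(\mathbf A,\mathbf B)\quad\Phi;\mathbf\Gamma\vdash\mathbf q:\mathbf A}{\Phi;\mathbf\Gamma\vdash m\mathbf q:\mathbf B}
$$

$$
\frac{\Phi\vdash\mathcal C:\mathbf O;\mathbf{qbit}^k}{\Phi\vdash\mathrm{run}\ \mathcal C:|\mathbf O|}\qquad
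\frac{\Phi\vdash m:|\mathbf O|}{\Phi;\cdot\vdash\mathbf{init}\ m:\mathbf O}\qquad
\frac{\Phi;\mathbf\Gamma_1\vdash\mathbf q:\mathbf O\quad\Phi,x:|\mathbf O|;\mathbf\Gamma_2\vdash\mathbf r:\mathbf A}{\Phi;\mathbf\Gamma_1,\mathbf\Gamma_2\vdash\mathbf{let}\ x=\mathrm{lift}\ \mathbf q\ \mathbf{in}\ \mathbf r:\mathbf A}.
$$

A *configuration* $\Phi\vdash\mathcal C:\mathbf A;\mathbf{qbit}^k$ is a pair $\mathcal C=[\psi,\mathbf q]$. Here $\Phi;\mathbf\Gamma\vdash\mathbf q:\mathbf A$, every variable of $\mathbf\Gamma$ has type $\mathbf{qbit}$, and $\psi$ is a unit vector in $(\mathbb C^2)^{\otimes\mathbf\Gamma}\otimes(\mathbb C^2)^{\otimes k}$. The last $k$ qubits are *auxiliary*. The configuration binds the variables of $\mathbf\Gamma$.

In [1] the qubits are numbered, and a linking function assigns their numbers to the variables. We label the tensor factors by the variables instead. This changes neither reduction paths, nor their probabilities, nor denotations.

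### 2.2 Reduction

The following *basic rules* have probability $1$. In the last four lines they act on the term of a configuration and leave its state unchanged.

$$
\begin{gathered}
\pi_i(v_1,v_2)\to v_i\qquad\mathrm{unfold}\ \mathrm{fold}\ v\to v\qquad(\lambda x.m)v\to m[v/x]\\
\mathrm{case}\ \mathrm{in}_iv\ \mathrm{of}\ (x.n_1\mid x.n_2)\to n_i[v/x]\qquad\mathrm{run}\,[\psi,\mathbf v]\to|\mathbf v|\\[1ex]
*;\mathbf r\to\mathbf r\qquad\mathbf{unfold}\ \mathbf{fold}\ \mathbf v\to\mathbf v\qquad\mathbf{init}\,|\mathbf v|\to\mathbf v\\
\mathbf{let}\ \mathbf x\otimes\mathbf y=\mathbf v_1\otimes\mathbf v_2\ \mathbf{in}\ \mathbf r\to\mathbf r[\mathbf v_1/\mathbf x,\mathbf v_2/\mathbf y]\qquad
\mathbf{let}\ x=\mathrm{lift}\ \mathbf v\ \mathbf{in}\ \mathbf r\to\mathbf r[|\mathbf v|/x]\\
\mathbf{case}\ \mathbf{in}_i\mathbf v\ \mathbf{of}\ (\mathbf x.\mathbf r_1\mid\mathbf x.\mathbf r_2)\to\mathbf r_i[\mathbf v/\mathbf x]\\
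(\lambda(\mathbf x_1,\dots,\mathbf x_n).\mathbf q)(\mathbf v_1\otimes\dots\otimes\mathbf v_n)\to\mathbf q[\mathbf v_1/\mathbf x_1,\dots,\mathbf v_n/\mathbf x_n]
\end{gathered}
$$

Three more basic rules act on the state:

$$
\begin{gathered}
{}[\psi,U(\mathbf x_1\otimes\dots\otimes\mathbf x_n)]\xrightarrow1[U_{\mathbf x_1\dots\mathbf x_n}\psi,\ \mathbf x_1\otimes\dots\otimes\mathbf x_n]\\
[\psi,\mathrm{new}\ \underline b]\xrightarrow1[\,|b\rangle_{\mathbf x}\otimes\psi,\ \mathbf x]\qquad
[\psi,\mathrm{meas}\ \mathbf x]\xrightarrow{\|\psi_b\|^2}[\psi_b/\|\psi_b\|,\ \underline b].
\end{gathered}
$$

In the last one, $\psi=|0\rangle_{\mathbf x}\otimes\psi_0+|1\rangle_{\mathbf x}\otimes\psi_1$ and $\psi_b\ne0$.

Evaluation contexts are composites of the frames

$$
\begin{aligned}
F::={}&(\square,n)\mid(v,\square)\mid\pi_i\square\mid\mathrm{in}_i\square\mid\mathrm{case}\ \square\ \mathrm{of}\ (\dots)\mid\square n\mid v\square\mid\mathrm{fold}\ \square\mid\mathrm{unfold}\ \square\\
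\mathbf F::={}&\square\otimes\mathbf r\mid\mathbf v\otimes\square\mid\square;\mathbf r\mid\mathbf{let}\ \mathbf x\otimes\mathbf y=\square\ \mathbf{in}\ \mathbf r\mid\mathbf{in}_i\square\mid\mathbf{case}\ \square\ \mathbf{of}\ (\dots)\\
&\mid\mathbf{fold}\ \square\mid\mathbf{unfold}\ \square\mid v\square\mid\mathbf{let}\ x=\mathrm{lift}\ \square\ \mathbf{in}\ \mathbf r.
\end{aligned}
$$

The *congruence rules* lift a step $u\xrightarrow pu'$ to a step $G(u)\xrightarrow pG(u')$, where $G$ is one of

$$
m\mapsto F[m],\quad\mathcal C\mapsto\mathrm{run}\ \mathcal C,\quad m\mapsto[\psi,m\mathbf q],\quad m\mapsto[\psi,\mathbf{init}\ m],\quad[\psi,\mathbf q]\mapsto[\psi,\mathbf F[\mathbf q]].
$$

In the last case, the qubits named in $\mathbf F$ count as auxiliary in $[\psi,\mathbf q]$.

### 2.3 Type Safety and Termination Probabilities

A *program* is a well-typed classical term or configuration with $\Phi$ empty. It is *terminal* if it has the form $v$ or $[\psi,\mathbf v]$.

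**Lemma 2.1.** *A terminal program does not reduce. Any other program $s$ has one or two reducts. They have the type of $s$, and their probabilities sum to $1$. They all come from one basic rule, or from one congruence rule applied to a smaller program.*

*Proof.* We use induction on $s$. A value is not a redex and has only values in its evaluation positions, so terminal programs do not reduce.

Let $s$ be non-terminal. If an argument in evaluation position is non-terminal, then the leftmost such argument fills the hole of exactly one $G$, and the induction hypothesis applies to it.

Otherwise $s$ is an eliminator applied to terminal arguments. A value whose free variables are qubits is either a variable of type $\mathbf{qbit}$ or begins with a constructor of its type. In particular, it is closed if its type is observable. Hence exactly one basic rule applies. Substitution preserves typing, and for a measurement $\|\psi_0\|^2+\|\psi_1\|^2=1$. ∎

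For a finite reduction path $\pi$, write $|\pi|$ for its length, $s_\pi$ for its endpoint and $P(\pi)$ for the product of its probabilities. For terminal $w$, let $P(s\to_*w)$ be the sum of $P(\pi)$ over all paths from $s$ to $w$. The set $\mathrm{Val}(s)$ of terminal $w$ with $P(s\to_*w)>0$ is countable. Put $\mathrm{Halt}(s)=\sum_{w\in\mathrm{Val}(s)}P(s\to_*w)$, which is at most $1$ by Lemma 2.1.

## 3 Probabilistic Effects and the Monad $\mathcal M$

A *valuation* on a dcpo $D$ is a strict, modular, Scott-continuous map from the Scott-open subsets of $D$ to $[0,1]$. Valuations form a dcpo, with order and directed suprema computed pointwise. The *simple* valuations are the finite sums $\sum p_i\delta_{a_i}$ of Dirac valuations with $p_i\ge0$ and $\sum p_i\le1$. The dcpo $\mathcal MD$ is the least sub-dcpo containing them.

We call a map *linear* if it preserves finite subconvex sums. For Scott-continuous $h:D\to[0,1]$, the integral $\int h\,d\nu$ is Scott-continuous and linear in $\nu$, and $\int h\,d\delta_a=h(a)$ [3].

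**Theorem 3.1** ([2, 3]). *$\mathcal MD$ is closed under subconvex sums. For Scott-continuous $f:D\to\mathcal ME$ and $\nu\in\mathcal MD$, the formula $(\int f\,d\nu)(V)=\int f(a)(V)\,d\nu(a)$, for $V$ open, defines an element of $\mathcal ME$. With this Kleisli extension and unit $\delta$, $\mathcal M$ is a commutative monad on dcpo's. The map $(f,\nu)\mapsto\int f\,d\nu$ is Scott-continuous, it is linear in $\nu$, and $\int f\,d\delta_a=f(a)$.*

If $X$ is discretely ordered, every subset is open and is the directed union of its finite subsets. So every valuation on $X$ has the form $\sum_x\nu(\{x\})\delta_x$, and $\mathcal MX$ is the set of subprobability distributions on $X$.

## 4 Quantum Effects and Hereditarily Atomic von Neumann Algebras

The objects of the category $\mathbf Q$ are the von Neumann algebras $A=\prod_iB(H_i)$ with each $H_i$ nonzero and finite-dimensional. A morphism from $A$ to $B=\prod_jB(K_j)$ is a normal completely positive subunital map in the opposite direction.

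A map into a product is a tuple of maps, and a normal map out of a product is the sum of its restrictions to the factors. Taking adjoints for the trace pairing, we may therefore regard $\varphi\in\mathbf Q(A,B)$ as a matrix of completely positive maps $\varphi_{ji}:B(H_i)\to B(K_j)$ such that

$$
\sum_j\operatorname{tr}\varphi_{ji}(\rho)\le\operatorname{tr}\rho\qquad\text{for all $i$ and all positive }\rho\in B(H_i).\tag{1}
$$

Composition is matrix multiplication. The tensor product has factors $B(H_i\otimes K_j)$ and acts entrywise on morphisms. Coproducts $\oplus$ are given by disjoint unions of the families of factors, so $\otimes$ distributes over them. We suppress the monoidal and distributivity isomorphisms. We put $\varphi\le\chi$ when every $\chi_{ji}-\varphi_{ji}$ is completely positive.

Fix a maximally entangled density matrix $\omega_i$ on $H_i\otimes H_i$, and let

$$C_{ji}(\varphi)=(\varphi_{ji}\otimes\mathrm{id})(\omega_i).$$

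Choi's theorem [4] says that $\varphi_{ji}\mapsto C_{ji}(\varphi)$ is a linear bijection under which completely positive maps correspond to positive semidefinite matrices. Thus $\varphi\le\chi$ if and only if $C_{ji}(\varphi)\le C_{ji}(\chi)$ for all $i,j$. By (1), $\operatorname{tr}C_{ji}(\varphi)\le1$.

**Lemma 4.1** (cf. [5]). *$\mathbf Q(A,B)$ is a dcpo whose directed suprema are entrywise limits. Subconvex sums, composition, $\otimes$ and copairing are Scott-continuous. Composition and $\otimes$ are linear in each argument.*

*Proof.* A bounded increasing net of Hermitian matrices converges to its supremum. Apply this to each $C_{ji}$. Condition (1) passes to the limit because it is a condition on finite partial sums.

Each entry of a subconvex sum, tensor product or copairing is a monotone, norm-continuous function of finitely many entries and coefficients. Each entry of a composite is a directed supremum of such functions. This gives Scott continuity, and linearity is immediate from the entries. ∎

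We need the trace $\mathrm{tr}:\mathrm M_{2^k}\to\mathbb C$ and the following morphisms:

$$
\mathrm{state}_\psi(1)=|\psi\rangle\langle\psi|,\qquad U(\rho)=U\rho U^*,\qquad
\mathrm{new}(a_0,a_1)=\begin{pmatrix}a_0&0\\0&a_1\end{pmatrix},\qquad\mathrm{meas}(\rho)=(\rho_{00},\rho_{11}).
$$

## 5 Relating the Two Effects

### 5.1 Kegelspitzen and Tests

The dcpo's $\mathcal MD$ and $\mathbf Q(A,B)$ are *Kegelspitzen* [6]: pointed dcpo's with Scott-continuous subconvex sums. A countable subconvex sum in a Kegelspitze is the supremum of its finite partial sums. A *test* on a Kegelspitze $K$ is a Scott-continuous linear map $h:K\to[0,1]$.

**Lemma 5.1.** *In $\mathcal MD$ and in $\mathbf Q(A,B)$, if $h(a)\le h(b)$ for every test $h$, then $a\le b$.*

*Proof.* Use the tests $\nu\mapsto\nu(V)$ for open $V$, and $\varphi\mapsto\langle\xi,C_{ji}(\varphi)\xi\rangle$ for unit vectors $\xi$. ∎

### 5.2 Observable Effects

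For a set $X$, let $e_x:\mathbb C\to\ell^\infty X=\bigoplus_{x\in X}\mathbb C$ be the coprojections. By (1), a morphism $\mathbb C\to\ell^\infty X$ is a subprobability distribution on $X$. So there is a linear order isomorphism

$$\mathrm{dist}:\mathbf Q(\mathbb C,\ell^\infty X)\cong\mathcal MX,\qquad\mathrm{dist}(e_x)=\delta_x.$$

Since $\ell^\infty X\otimes A=\bigoplus_{x\in X}A$, a family $(f_x)_{x\in X}$ in $\mathbf Q(A,B)$ has a copairing $[f_x]_x:\ell^\infty X\otimes A\to B$. It is determined by $[f_x]_x\circ(e_y\otimes\mathrm{id})=f_y$. These two constructions are written $r$ and $\widehat{(-)}$ in [1].

### 5.3 Barycentres

**Proposition 5.2.** *For $K=\mathbf Q(A,B)$, there is exactly one Scott-continuous linear map $\beta:\mathcal MK\to K$ with $\beta(\delta_a)=a$ for all $a$.*

*Proof.* Call $b$ a *barycentre* of $\nu$ if $h(b)=\int h\,d\nu$ for every test $h$. By Lemma 5.1, if $b,b'$ are barycentres of $\nu\le\nu'$, then $b\le b'$. In particular, barycentres are unique.

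The simple valuation $\sum p_i\delta_{a_i}$ has barycentre $\sum p_ia_i$. If the members of a directed family $(\nu_\alpha)$ have barycentres $b_\alpha$, then these are directed. Their supremum is a barycentre of $\sup\nu_\alpha$, because tests and integrals are Scott-continuous. By the minimality of $\mathcal MK$, every $\nu\in\mathcal MK$ has a barycentre $\beta(\nu)$.

The same computation shows that $\beta$ is Scott-continuous. It is linear because $h\circ\beta$ is linear for every test $h$. Finally, two maps with the stated properties agree on a sub-dcpo containing the simple valuations, so they are equal. ∎

By uniqueness, $\beta$ is the barycentre map used in [1].

## 6 Denotational Semantics

### 6.1 Interpretation of Types

The semantics of [1] assigns a dcpo $⟦P⟧$ to each closed classical type and an object $⟦\mathbf A⟧$ of $\mathbf Q$ to each closed quantum type. Recursive types are colimits of the usual $\omega$-chains [7, 2]. We use only the following properties of this assignment.

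**(T1)** The type formers $1,+,\times$ and $\oplus,\otimes$ denote the corresponding operations, and

$$
⟦P\to R⟧=[⟦P⟧\to\mathcal M⟦R⟧],\quad⟦Q(\mathbf A,\mathbf B)⟧=\mathbf Q(⟦\mathbf A⟧,⟦\mathbf B⟧),\quad⟦\mathbf I⟧=\mathbb C,\quad⟦\mathbf{qbit}⟧=\mathrm M_2.
$$

**(T2)** Each recursive type comes with an isomorphism $\mathrm{fold}$, of dcpo's or in $\mathbf Q$, from the interpretation of its unfolding to its own. The inverse is $\mathrm{unfold}$.

**(T3)** For observable $\mathbf O$, the dcpo $⟦|\mathbf O|⟧$ is discrete and $⟦\mathbf O⟧$ is identified with $\ell^\infty⟦|\mathbf O|⟧$. Under this identification,

$$\mathrm{id}_{\mathbb C}=e_{()},\qquad e_a\otimes e_b=e_{(a,b)},\qquad\mathrm{in}_i\circ e_a=e_{\mathrm{in}_ia},\qquad\mathrm{fold}\circ e_a=e_{\mathrm{fold}\,a}.$$

Property (T3) is the identification through which [1] defines run, init and lift. To see that it holds, interpret observable types as sets, with $\mu$ the union of the iterates of $\varnothing$. Sending a set $X$ to the discrete dcpo $X$, or to $\ell^\infty X$, preserves the empty set, the unit, sums and products, where $\ell^\infty$ turns $\times$ into $\otimes$. It also preserves unions of chains. Indeed, the bilimit of a chain of flat domains is the flat domain on the union, and a bounded compatible family of functions on a chain is a bounded function on the union. By induction on open observable types, both interpretations, with their fold maps, are images of the one in sets.

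### 6.2 Discounted Interpretation of Terms and Configurations

Contexts are interpreted by $\times$ and $\otimes$. For $t\in[0,1]$ and $\gamma\in⟦\Phi⟧$ we define

$$
⟦m⟧^t_\gamma\in\mathcal M⟦P⟧,\qquad⟦\mathbf q⟧^t_\gamma\in\mathbf Q(⟦\mathbf\Gamma⟧,⟦\mathbf A⟧),\qquad⟦\mathcal C⟧^t_\gamma\in\mathbf Q(\mathbb C,⟦\mathbf A⟧\otimes\mathrm M_{2^k}).
$$

Below we omit $t$ and $\gamma$, and we write $⟦n⟧_a$ for $⟦n⟧^t_{\gamma[x\mapsto a]}$ when $x$ is the variable being bound. The formers of values, and configurations, are interpreted by

$$
\begin{gathered}
⟦x⟧=\delta_{\gamma(x)}\qquad⟦()⟧=\delta_{()}\qquad⟦c⟧=\delta_c\qquad⟦\lambda x.m⟧=\delta_{a\mapsto⟦m⟧_a}\qquad⟦\lambda(\mathbf x_1,\dots,\mathbf x_n).\mathbf q⟧=\delta_{⟦\mathbf q⟧}\\
⟦(m,n)⟧=\iint\delta_{(a,b)}\,d⟦n⟧(b)\,d⟦m⟧(a)\\
⟦\mathrm{in}_i\,m⟧=\int\delta_{\mathrm{in}_ia}\,d⟦m⟧(a)\qquad⟦\mathrm{fold}\ m⟧=\int\delta_{\mathrm{fold}\,a}\,d⟦m⟧(a)\\
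⟦\mathbf x⟧=\mathrm{id}\qquad⟦*⟧=\mathrm{id}_{\mathbb C}\qquad⟦\mathbf q\otimes\mathbf r⟧=⟦\mathbf q⟧\otimes⟦\mathbf r⟧\\
⟦\mathbf{in}_i\,\mathbf q⟧=\mathrm{in}_i\circ⟦\mathbf q⟧\qquad⟦\mathbf{fold}\ \mathbf q⟧=\mathrm{fold}\circ⟦\mathbf q⟧\qquad
⟦[\psi,\mathbf q]⟧=(⟦\mathbf q⟧\otimes\mathrm{id})\circ\mathrm{state}_\psi.
\end{gathered}
$$

Every eliminator carries one factor $t$:

$$
\begin{aligned}
⟦\pi_im⟧&=t\textstyle\int\delta_{\pi_ia}\,d⟦m⟧(a)\\
⟦\mathrm{unfold}\ m⟧&=t\textstyle\int\delta_{\mathrm{unfold}\,a}\,d⟦m⟧(a)\\
⟦\mathrm{case}\ m\ \mathrm{of}\ (x.n_1\mid x.n_2)⟧&=t\textstyle\int g\,d⟦m⟧,\quad\text{where }g(\mathrm{in}_ia)=⟦n_i⟧_a\\
⟦mn⟧&=t\textstyle\iint f(a)\,d⟦n⟧(a)\,d⟦m⟧(f)\\
⟦\mathrm{run}\ \mathcal C⟧&=t\,\mathrm{dist}\big((\mathrm{id}\otimes\mathrm{tr})\circ⟦\mathcal C⟧\big)\\[1ex]
⟦\mathbf q;\mathbf r⟧&=t\,⟦\mathbf q⟧\otimes⟦\mathbf r⟧\\
⟦\mathbf{unfold}\ \mathbf q⟧&=t\,\mathrm{unfold}\circ⟦\mathbf q⟧\\
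⟦\mathbf{let}\ \mathbf x\otimes\mathbf y=\mathbf q\ \mathbf{in}\ \mathbf r⟧&=t\,⟦\mathbf r⟧\circ(⟦\mathbf q⟧\otimes\mathrm{id})\\
⟦\mathbf{case}\ \mathbf q\ \mathbf{of}\ (\mathbf x.\mathbf r_1\mid\mathbf x.\mathbf r_2)⟧&=t\,[⟦\mathbf r_1⟧,⟦\mathbf r_2⟧]\circ(⟦\mathbf q⟧\otimes\mathrm{id})\\
⟦\mathbf{let}\ x=\mathrm{lift}\ \mathbf q\ \mathbf{in}\ \mathbf r⟧&=t\,[⟦\mathbf r⟧_a]_a\circ(⟦\mathbf q⟧\otimes\mathrm{id})\\
⟦m\mathbf q⟧&=t\,\beta(⟦m⟧)\circ⟦\mathbf q⟧\\
⟦\mathbf{init}\ m⟧&=t\,\mathrm{dist}^{-1}(⟦m⟧).
\end{aligned}
$$

At $t=1$ these are the clauses of [1, §7.2], with Kleisli composites written as integrals.

**Lemma 6.1 (Continuity).** *All these denotations are well defined and Scott-continuous in $(t,\gamma)\in[0,1]\times⟦\Phi⟧$. In particular, for a program $s$, $⟦s⟧^t$ increases with $t$ and $⟦s⟧^1=\sup_{t<1}⟦s⟧^t$.*

*Proof.* We use induction on the typing derivation. Each clause is built from $t$, $\gamma$ and the denotations of subterms by Scott-continuous operations. These are the cartesian closed structure and sums of dcpo's, the isomorphisms of (T2), scalar multiplication, $\delta$ and integration (Theorem 3.1), the operations of Lemma 4.1, $\mathrm{dist}^{\pm1}$ and $\beta$. The last claim holds because $[0,1)$ is directed with supremum $1$. ∎

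### 6.3 Values and Substitution

No former of values carries a factor $t$. By induction, a classical value $v$ therefore denotes a Dirac valuation $\delta_{\hat v}$, and $v\mapsto\hat v$ commutes with pairing, $\mathrm{in}_i$ and fold. The point $\hat v$ may depend on $\gamma$, and on $t$ through the bodies of abstractions. A second induction, using (T3), gives

$$⟦\mathbf v⟧=e_{\widehat{|\mathbf v|}}\qquad\text{for closed values $\mathbf v$ of observable type.}\tag{2}$$

**Lemma 6.2 (Substitution).** *Fix $t$ and $\gamma$. For well-typed substitutions:*

*(a) $⟦u[v/x]⟧=⟦u⟧_{\hat v}$ for every term or configuration $u$ and classical value $v$;*

*(b) $⟦\mathbf r[\mathbf q/\mathbf y]⟧=⟦\mathbf r⟧\circ(⟦\mathbf q⟧\otimes\mathrm{id})$ for all quantum terms $\mathbf r$ and $\mathbf q$.*

*Proof.* The clauses show that a denotation depends on $\gamma$ only at the free variables of the term. So the denotations of $v$ and $\mathbf q$ do not change when we pass under a binder.

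(a) We use induction on $u$. The case $u=x$ is $⟦v⟧=\delta_{\hat v}$. In every other case, both sides apply the same operation to the denotations of the subterms.

(b) We use induction on $\mathbf r$, the case $\mathbf r=\mathbf y$ being trivial. Classical terms have no free quantum variables. So $\mathbf y$ is free in exactly one immediate quantum subterm of $\mathbf r$, or in both branches of a $\mathbf{case}$. The induction hypothesis precomposes the denotations of these subterms with $g=⟦\mathbf q⟧$ on the tensor factor named $\mathbf y$. In each clause, $g$ can be moved to the outside by functoriality of $\otimes$ and linearity of composition. For the branches of $\mathbf{case}$ and the body of lift, we also use $[f_a\circ(\mathrm{id}\otimes g)]_a=[f_a]_a\circ(\mathrm{id}\otimes g)$, which holds on each coprojection. ∎

### 6.4 Soundness and Computational Adequacy

**Theorem 6.3 (Discounted Soundness).** *For every non-terminal program $s$ and every $t\in[0,1]$,*

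$$⟦s⟧^t=t\sum_{s\xrightarrow ps'}p\,⟦s'⟧^t.$$

*Proof.* Fix $t$. We use induction on $s$, following the cases of Lemma 2.1.

*Classical basic rules.* Values denote Dirac valuations, so

$$
\begin{aligned}
⟦\pi_i(v_1,v_2)⟧&=t\,⟦v_i⟧,&⟦(\lambda x.m)v⟧&=t\,⟦m⟧_{\hat v},\\
⟦\mathrm{unfold}\ \mathrm{fold}\ v⟧&=t\,⟦v⟧,&⟦\mathrm{case}\ \mathrm{in}_iv\ \mathrm{of}\ (x.n_1\mid x.n_2)⟧&=t\,⟦n_i⟧_{\hat v}.
\end{aligned}
$$

By Lemma 6.2(a), each right side is $t$ times the denotation of the reduct. In $\mathrm{run}\,[\psi,\mathbf v]$ the value $\mathbf v$ is closed, so all qubits are auxiliary. Since $\mathrm{tr}\circ\mathrm{state}_\psi=\mathrm{id}$, equation (2) gives $⟦\mathrm{run}\,[\psi,\mathbf v]⟧=t\,\mathrm{dist}⟦\mathbf v⟧=t\,⟦|\mathbf v|⟧$.

*Quantum basic rules that keep the state.* It suffices to compare the terms. Using $\beta(\delta_a)=a$ for application, and (2) for init and lift, we obtain

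$$
\begin{aligned}
⟦*;\mathbf r⟧&=t\,⟦\mathbf r⟧,\\
⟦\mathbf{unfold}\ \mathbf{fold}\ \mathbf v⟧&=t\,⟦\mathbf v⟧,\\
⟦\mathbf{init}\,|\mathbf v|⟧&=t\,⟦\mathbf v⟧,\\
⟦\mathbf{let}\ \mathbf x\otimes\mathbf y=\mathbf v_1\otimes\mathbf v_2\ \mathbf{in}\ \mathbf r⟧&=t\,⟦\mathbf r⟧\circ(⟦\mathbf v_1⟧\otimes⟦\mathbf v_2⟧\otimes\mathrm{id}),\\
⟦\mathbf{let}\ x=\mathrm{lift}\ \mathbf v\ \mathbf{in}\ \mathbf r⟧&=t\,⟦\mathbf r⟧_{\widehat{|\mathbf v|}},\\
⟦\mathbf{case}\ \mathbf{in}_i\mathbf v\ \mathbf{of}\ (\mathbf x.\mathbf r_1\mid\mathbf x.\mathbf r_2)⟧&=t\,⟦\mathbf r_i⟧\circ(⟦\mathbf v⟧\otimes\mathrm{id}),\\
⟦(\lambda(\mathbf x_1,\dots,\mathbf x_n).\mathbf q)(\mathbf v_1\otimes\dots\otimes\mathbf v_n)⟧&=t\,⟦\mathbf q⟧\circ(⟦\mathbf v_1⟧\otimes\dots\otimes⟦\mathbf v_n⟧).
\end{aligned}
$$

By Lemma 6.2, each right side is again $t$ times the denotation of the reduct.

*Constants.* We have $⟦[\psi,c\,\mathbf v]⟧=t\,((c\circ⟦\mathbf v⟧)\otimes\mathrm{id})\circ\mathrm{state}_\psi$. For $U$ this is $t\,\mathrm{state}_{U_{\mathbf x_1\dots\mathbf x_n}\psi}$, and for $\mathrm{new}\ \underline b$ it is $t\,\mathrm{state}_{|b\rangle\otimes\psi}$. For $\mathrm{meas}$ it is

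$$t\sum_{b:\,\psi_b\neq0}\|\psi_b\|^2\ ⟦\underline b⟧\otimes\mathrm{state}_{\psi_b/\|\psi_b\|}.$$

In all three cases this is the required sum.

*Congruence rules.* Let $s=G(u)$, with reducts $G(u')$ for $u\xrightarrow pu'$. There is a linear map $L$, depending only on $G$ and $t$, such that $⟦G(-)⟧=L⟦-⟧$:

- For a classical frame $F$, the clause for $F[m]$ is an integral against $⟦m⟧$ of a function independent of $m$, possibly multiplied by $t$. For $(v,\square)$ and $v\square$, first evaluate the outer integral against $\delta_{\hat v}$.
- For run, take $L(\varphi)=t\,\mathrm{dist}((\mathrm{id}\otimes\mathrm{tr})\circ\varphi)$.
- For $[\psi,m\mathbf q]$, take $L(\nu)=t\,((\beta(\nu)\circ⟦\mathbf q⟧)\otimes\mathrm{id})\circ\mathrm{state}_\psi$.
- For $[\psi,\mathbf{init}\ m]$, take $L(\nu)=t\,\mathrm{dist}^{-1}(\nu)\otimes\mathrm{state}_\psi$.
- For a quantum frame $\mathbf F$, take $L(\varphi)=(⟦\mathbf F[\mathbf z]⟧\otimes\mathrm{id})\circ\varphi$ with $\mathbf z$ fresh. This works by Lemma 6.2(b), since $\mathbf F[\mathbf q]=\mathbf F[\mathbf z][\mathbf q/\mathbf z]$.

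The induction hypothesis now gives $⟦s⟧=L\big(t\sum p\,⟦u'⟧\big)=t\sum p\,⟦G(u')⟧$. ∎

We can now prove the main theorem of [1].

**Theorem 6.4 (Strong Adequacy).** *Let $s$ be a closed classical term $\cdot\vdash m:P$ or a closed configuration $\cdot\vdash\mathcal C:\mathbf A;\mathbf{qbit}^k$, with $P$, $\mathbf A$ and $k$ arbitrary. Then*

$$⟦s⟧^1=\sum_{w\in\mathrm{Val}(s)}P(s\to_*w)\,⟦w⟧^1.$$

*Proof.* By Lemma 5.1, it suffices to show that every test $h$ has the same value on both sides.

Let $T_n$ be the set of paths from $s$ that reach a terminal program in at most $n$ steps. Let $N_n$ be the set of paths from $s$ of length $n$ with a non-terminal endpoint. Both sets are finite. Since $h$ is linear and Scott-continuous, grouping paths by their endpoints shows that its value on the right side is

$$\sigma=\sup_n\sum_{\pi\in T_n}P(\pi)\,h⟦s_\pi⟧^1.$$

Apply Lemma 2.1 and Theorem 6.3 to the endpoints of the paths in $N_n$. By induction on $n$, we obtain $\sum_{\pi\in T_n\cup N_n}P(\pi)=1$ and

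$$h⟦s⟧^t=\sum_{\pi\in T_n}t^{|\pi|}P(\pi)\,h⟦s_\pi⟧^t\;+\;t^n\sum_{\pi\in N_n}P(\pi)\,h⟦s_\pi⟧^t.\tag{3}$$

Taking $t=1$ and dropping the second sum gives $h⟦s⟧^1\ge\sigma$.

Now let $t<1$. The first sum in (3) is at most $\sigma$, because $⟦s_\pi⟧^t\le⟦s_\pi⟧^1$. The second term is at most $t^n$, because $h\le1$. So $h⟦s⟧^t\le\sigma+t^n$ for every $n$, and hence $h⟦s⟧^t\le\sigma$. By Lemma 6.1,

$$h⟦s⟧^1=\sup_{t<1}h⟦s⟧^t\le\sigma.\qquad∎$$

**Corollary 6.5 (Adequacy).** *If $\cdot\vdash m:1$, then $⟦m⟧^1$ has total mass $\mathrm{Halt}(m)$. If $\cdot\vdash\mathcal C:\mathbf I;\mathbf{qbit}^0$, then $⟦\mathcal C⟧^1(1)=\mathrm{Halt}(\mathcal C)$.*

*Proof.* Every terminal program of either type denotes the scalar $1$. ∎

**Remark 6.6.** The proof never uses that the recursive types are interpreted by *canonical* solutions of their equations. Theorem 6.4 holds for every interpretation satisfying (T1)–(T3). What replaces canonicity is that the scalar $1$ is a supremum of smaller scalars. This fails for the scalars $\{0<1\}$ of a deterministic model.

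## 7 Conclusion and Related Work

The closest work is [1] itself, whose language, model and theorem we have kept. Its logical relations extend those of [2], which follow Jones [3]. Ehrhard and Tasson [8] treat probabilistic recursive types with Pitts's method of constructing relations [9], and Stassen et al. [10] define a logical relation in guarded type theory.

Pagani, Selinger and Valiron [11] and Tsukada and Asada [12] prove adequacy for quantum lambda calculi by syntactic approximation. They too approximate a denotation by others for which soundness suffices, and then appeal to continuity. Their approximants are terms with bounds on recursion or duplication. This requires an extended language, a termination theorem for it, and a comparison of its reductions with the original ones. Discounting needs none of the three, because only the denotation is approximated.

Weighting steps by a scalar is an old idea. It underlies discounted dynamic programming [13], and Escardó's metric model of PCF [14] likewise makes computation steps contractive. Laird et al. [15] use scalars in terms to count steps. Ehrhard [16] weights subterms by probabilities to compute expected running times, relying on an existing adequacy theorem. Magnot [17] weights the execution paths of finitary hybrid quantum programs by $q^n$ and recovers their least-fixed-point semantics as $q\to1$. There the sum over paths is identified with the denotation through Kleene iterates, whereas here that identification is the theorem to be proved. We know of no earlier use of a compositional discount to prove adequacy for a higher-order language with recursive types.

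Defining barycentres by linear functionals goes back to Choquet and is used for valuations in [18]. Proposition 5.2 is close to a result of Jia and Mislove [19] for cones, and its induction over $\mathcal M$ is the method of [2]. Appendix A extends Selinger's observation [20] that the Löwner order is continuous in finite dimensions.

To conclude, strong adequacy for VQPL follows from soundness and continuity once the interpretation carries a discount. The argument also gives the strong adequacy theorem of [2] for the monad $\mathcal M$: interpret the probabilistic choice between $m$ and $n$ as $t\,(p⟦m⟧+(1-p)⟦n⟧)$.

## References

1. X. Jia, A. Kornell, B. Lindenhovius, M. Mislove, V. Zamdzhiev. Semantics for variational quantum programming. POPL 2022. Section numbers refer to arXiv:2107.13347.
2. X. Jia, B. Lindenhovius, M. Mislove, V. Zamdzhiev. Commutative monads for probabilistic programming languages. LICS 2021. arXiv:2102.00510.
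3. C. Jones. *Probabilistic Non-determinism*. PhD thesis, University of Edinburgh, 1990.
4. M.-D. Choi. Completely positive linear maps on complex matrices. *Linear Algebra Appl.* 10, 1975.
5. K. Cho. Semantics for a quantum programming language by operator algebras. *New Generation Computing* 34, 2016.
6. K. Keimel, G. Plotkin. Mixed powerdomains for probability and nondeterminism. *LMCS* 13(1), 2017.
7. M. Smyth, G. Plotkin. The category-theoretic solution of recursive domain equations. *SIAM J. Comput.* 11, 1982.
8. T. Ehrhard, C. Tasson. Probabilistic call by push value. arXiv:1607.04690.
9. A. Pitts. Relational properties of domains. *Inform. and Comput.* 127, 1996.
10. P. Stassen, R. Møgelberg, M. Zwart, A. Aguirre, L. Birkedal. Modelling recursion and probabilistic choice in guarded type theory. arXiv:2408.04455.
11. M. Pagani, P. Selinger, B. Valiron. Applying quantitative semantics to higher-order quantum computing. POPL 2014.
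12. T. Tsukada, K. Asada. Enriched presheaf model of Quantum FPC. POPL 2024. arXiv:2311.03117.
13. D. Blackwell. Discounted dynamic programming. *Ann. Math. Statist.* 36, 1965.
14. M. Escardó. A metric model of PCF. Workshop on Realizability Semantics and Applications, 1999.
15. J. Laird, G. Manzonetto, G. McCusker, M. Pagani. Weighted relational models of typed lambda-calculi. LICS 2013.
16. T. Ehrhard. Differentials and distances in probabilistic coherence spaces. arXiv:1902.04836.
17. J.-P. Magnot. Graph-series semantics and Abel regularization for recursive hybrid quantum programs. arXiv:2607.13117.
18. J. Goubault-Larrecq, X. Jia. Algebras of the extended probabilistic powerdomain monad. arXiv:1903.07472.
19. X. Jia, M. Mislove. Completing simple valuations in K-categories. arXiv:2002.01865.
20. P. Selinger. Towards a semantics for higher-order quantum computation. QPL 2004.

## Appendix A. Domain Enrichment of $\mathbf Q$

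The following result is not used above. In [1] it is proved through Stinespring representations, and it is the means by which $\beta$ is constructed there.

**Theorem A.1.** *Each $\mathbf Q(A,B)$ is a continuous dcpo. With Lemma 4.1, it follows that $\mathbf Q$ is enriched over continuous Kegelspitzen.*

*Proof.* Let $\varphi\in\mathbf Q(A,B)$. For $r\in[0,1)$ and a finite set $J$ of index pairs, let $\varphi^{J,r}$ have entries $r\varphi_{ji}$ on $J$ and $0$ elsewhere. These morphisms form a directed family with supremum $\varphi$, so it suffices to show that each is way below $\varphi$.

Let $(\chi^\alpha)$ be directed with supremum $\chi\ge\varphi$. Fix $(j,i)\in J$, and put $S=C_{ji}(\chi)$ and $S_\alpha=C_{ji}(\chi^\alpha)$. Since $0\le S-S_\alpha\le S$, the matrix $S-S_\alpha$ is supported on the range of $S$. On that finite-dimensional space $S\ge\varepsilon\cdot\mathrm{id}$ for some $\varepsilon>0$. By Lemma 4.1, eventually $\|S-S_\alpha\|\le(1-r)\varepsilon$. Then $S-S_\alpha\le(1-r)S$, so

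$$S_\alpha\ge rS\ge r\,C_{ji}(\varphi).$$

As $J$ is finite, one $\alpha$ serves for all its pairs, and $\varphi^{J,r}\le\chi^\alpha$. ∎
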